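\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\Omega}
\newcommand{\dd}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Lev}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Sibony metric at degenerate boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smooth boundary points of a domain in $\C^2$, pseudoconvex or not, at which the Sibony metric blows up at a power rate in every direction. At all other points of finite type its tangential growth is at most polylogarithmic. On a real algebraic domain it can stay bounded in the tangential direction while the convexified Kobayashi metric blows up in every direction. In all dimensions we give sharp estimates at points whose homogeneous model contains no complex orbit.
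\end{abstract}

\section{Introduction}

Let $F_K$, $F_S$, $F_C$ be the Kobayashi, Sibony and Carath\'eodory metrics, and let $F_B$ be the Kobayashi--Buseman metric, the convexification of $F_K$. On pseudoconvex domains of finite type in $\C^2$, Catlin \cite{C} found their size and showed that they are comparable. Where the Levi form has a negative eigenvalue, Krantz \cite{K} and Forn\ae ss and Lee \cite{FL} showed that $F_K$, $F_S$, $F_C$ have three different growth rates. Dieu, Nikolov and Thomas \cite{DNT} estimated $F_S$ there in all directions, and Nikolov and Thomas \cite{NT} treated a wide family of concave models. In all these cases $F_S\approx F_B$, so that the Sibony metric can be read off from analytic discs.

This paper concerns the remaining points, where the Levi form degenerates and the domain need not be pseudoconvex. Let $\W\subset\C^2$ be bounded and $C^\infty$-smooth near $P\in\p\W$. Choose coordinates in which $P=0$ and $\W$ is given near $P$ by
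\begin{equation}\label{r}
r(z,w)=\re w+\varphi(z,\im w)<0,\qquad \varphi(0)=0,\quad d\varphi(0)=0 .
\end{equation}
Put $P_\dd=(0,-\dd)$, $\tau=(1,0)$ and $\nu=(0,1)$. Let $\kappa(P)$ be the infimum of all $\eta>0$ for which there are two distinct holomorphic germs $h_1,h_2$, vanishing at $0$, with
$$
r(\zeta^2,h_j(\zeta))\le\eta\,|h_1(\zeta)-h_2(\zeta)|,\qquad j=1,2,
$$
for small $\zeta$. So $\kappa(P)=0$ means that there are pairs of curves through $P$ which are much closer to $\overline\W$ than to each other. Our main theorem is as follows.

\begin{thm}\label{main}
Let $P$ be a smooth boundary point of a bounded domain $\W\subset\C^2$.
\begin{enumerate}
\item[(a)] If $P$ has finite type and $\kappa(P)>0$, then for some $\e>0$
$$
F_S^\W(q,\xi)\gtrsim\frac{|\xi|}{|q-P|^{\e}}\quad\text{for all $q\in\W$ near $P$ and all $\xi\in\C^2$.}
$$
\item[(b)] If $P$ has finite type and $\kappa(P)=0$, then $F_S^\W(P_\dd,\tau)\lesssim(\log\frac1\dd)^N$ for some $N$.
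\item[(c)] If $P$ has infinite type, then $F_S^\W(P_\dd,\tau)\lesssim\dd^{-\e}$ for every $\e>0$.
\end{enumerate}
\end{thm}

Thus $F_S$ blows up at a power rate in all directions exactly when $P$ has finite type and $\kappa(P)>0$. Part (c) is elementary and is included for completeness.

When the leading term of $r$ already keeps complex curves out of $\overline\W$, we obtain exact rates, in any dimension. Fix positive integers $a_1,\dots,a_n$ and put $d=a_n$. Write $\la\cdot x=(\la^{a_j}x_j)_j$, and define $\|x\|$ by $\sum|x_j|^2\|x\|^{-2a_j}=1$.

\begin{thm}\label{cone}
Let $\W\subset\C^n$ be bounded and given near $0$ by $r_0(x)+O(\|x\|^{d+1})<0$. Here $r_0=\re x_n+p(x_1,\dots,x_{n-1})$, where $p$ is a real polynomial and $r_0(t\cdot x)=t^dr_0(x)$ for $t>0$. Let $P_\dd=(0,\dots,0,-\dd)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the set $\{r_0\le0\}$ contains no orbit $\C\cdot x$ with $x\ne0$;
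\item[(ii)] $F_S^\W(P_\dd,\xi)\approx F_K^\W(P_\dd,\xi)\approx\sum_j|\xi_j|\,\dd^{-a_j/d}$.
\end{enumerate}
\end{thm}

No plurisubharmonicity is assumed. For pseudoconvex domains, estimates of this kind go back to Diederich and Herbort \cite{DH} and Yu \cite{Y}.

At a point of finite type $m$ in $\C^2$ we may arrange that $r(z,0)=p(z)+O(|z|^{m+1})$, with $p$ homogeneous of degree $m$ and not harmonic. Let
$$
\Lambda=\{\la\in\C:\ p(z)+\re(\la z^m)\le0\text{ for all }z\}.
$$

\begin{cor}\label{normal}
If $\Lambda=\emptyset$, in particular if $m$ is odd, then
$$
F_S^\W(P_\dd,\xi)\approx F_K^\W(P_\dd,\xi)\approx\frac{|\xi_1|}{\dd^{1/m}}+\frac{|\xi_2|}{\dd}.
$$
If $\Lambda\ne\emptyset$, then $F_S^\W(P_\dd,\nu)\lesssim\dd^{-1+\e}$ for some $\e>0$.
\end{cor}

In \cite{FL} the gap between $F_S$ and $F_K$ comes from the triangle inequality. Our last theorem shows that there is a second source, because the curves in the definition of $\kappa$ need not lie in $\overline\W$.

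\begin{thm}\label{ex}
Let $Y(x+iy)=y\,(y^2-x^2\tan^2\frac\pi7)$. The domain
$$
\W=\{(z,w)\in\C^2:\ \re w+|w|^2-Y(z)^2+|z|^8<0\}
$$
is bounded and has smooth boundary. On it
$$
F_S^\W(P_\dd,\tau)\approx1,\qquad F_B^\W(P_\dd,\xi)\gtrsim\dd^{-1/48}|\xi|\quad\text{for all }\xi\in\C^2 .
$$
\end{thm}

We do not obtain an analogue of Theorem \ref{main} for $n\ge3$, nor the exact exponents when $\Lambda\neq\emptyset$.

Section 2 collects the background. Theorem \ref{cone} and Corollary \ref{normal} are proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{ex} in Section 5.

\section{Background}

We write $\Lev u$ for the Levi form of $u$. A function $u:\W\to[0,1]$ is a \emph{candidate at $q$} if $u(q)=0$, $u$ is $C^2$ near $q$, and $\log u$ is plurisubharmonic. The Sibony metric \cite{S} is
$$
F_S^\W(q,\xi)=\sup\{\Lev u(q;\xi)^{1/2}:\ u\text{ is a candidate at }q\}.
$$
The unit ball of $F_K^\W(q,\cdot)$ consists of the vectors $t\phi'(0)$, where $|t|<1$ and $\phi:\D\to\W$ is holomorphic with $\phi(0)=q$. Its convex hull is the unit ball of $F_B^\W(q,\cdot)$. These metrics decrease under holomorphic maps, and $F_C\le F_S\le F_B\le F_K$. Constants implied by $\lesssim$ and $\approx$ do not depend on the point or the vector, and $\dd$ is always small.

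The following localization lets us work in local coordinates.

\begin{lemma}[{\cite[Lemma 5]{FL}}]\label{loc}
If $\W$ is bounded and $V\Subset U$ are open, then $F_S^{\W\cap U}(q,\xi)\approx F_S^\W(q,\xi)$ for $q\in\W\cap V$ and $\xi\in\C^n$.
\end{lemma}

Lower bounds will come from patching, as in \cite{S,FL}.

\begin{lemma}\label{patch}
Let $q\in V_1\Subset V_2\Subset U$ be open sets, with $q\in\W$. Let $f$ and $v<0$ be plurisubharmonic on $\W\cap U$, with $e^f$ and $v$ continuous. Suppose that $e^f$ is $C^2$ near $q$ and vanishes at $q$, that $f<0$ on $\W\cap V_2$, that $f>v$ on $\W\cap\p V_1$, and that $f<v$ on $\W\cap\p V_2$. Then $F_S^{\W\cap U}(q,\xi)^2\ge\Lev e^f(q;\xi)$.
\end{lemma}

\begin{proof}
The function equal to $f$ on $V_1$, to $\max(f,v)$ on $V_2\setminus V_1$, and to $v$ elsewhere is the logarithm of a candidate.
\end{proof}

The next two lemmas are standard, and will be used for upper bounds.

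\begin{lemma}\label{schwarz}
Every candidate at $q$ satisfies $u(q+x)=\Lev u(q;x)+o(|x|^2)$. If $\phi:\{|\la|<R\}\to\W$ is holomorphic and $\phi(\la)=q+\la^a\xi+o(\la^a)$, then $F_S^\W(q,\xi)\le R^{-a}$.
\end{lemma}

\begin{proof}
Write $u(q+t\xi)=\alpha|t|^2+\re(\beta t^2)+o(|t|^2)$. The function $u(q+t\xi)/|t|^2$ is subharmonic for small $t\neq0$. Its dilates converge to $\alpha+\re(\beta t^2)/|t|^2$. This limit is bounded and subharmonic on $\C\setminus\{0\}$, hence constant, so $\beta=0$. For the second claim, apply the maximum principle to $\log u(\phi(\la))-2a\log|\la/R|$.
\end{proof}

Let $\mathcal R=\{|\re\la|<\frac12,\ |\im\la|<\frac18\}$, and fix a smooth probability density $\beta_0$ with compact support in $(-\frac14,\frac14)$.

\begin{lemma}\label{lip}
Let $g\le0$ be subharmonic on $\mathcal R$, $g\not\equiv-\infty$, and put $F(b)=\int g(x+b)\beta_0(x)\,dx$. For complex $b,b'$ with $|b|,|b'|\le\frac1{32}$,
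$$
|F(b)-F(b')|\le C\,|b-b'|\,|F(b)|,
$$
where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
The points $x+b$ lie in a fixed compact set $K\subset\mathcal R$. Since $g\le0$, its $L^1$ norm on any fixed compact subset of $\mathcal R$ is at most $C\inf_K|g|\le C|F(b)|$. So, on a neighbourhood of $K$, $g$ is the logarithmic potential of a measure of mass at most $C|F(b)|$, plus a harmonic function with gradient at most $C|F(b)|$. The logarithmic potential of $\beta_0(x)\,dx$ is Lipschitz, because the Cauchy integral of $\beta_0$ is bounded. Fubini's theorem finishes the proof.
\end{proof}

In $\C^2$ we write $r_h(z)=r(z,h(z))$. When $h$ is a function of $z^{1/2}$, inequalities are meant for both branches. From (\ref{r}),
\begin{equation}\label{affine}
r(z,w+t)=r(z,w)+\re t+O\big((|z|+|w|+|t|)\,|t|\big).
\end{equation}
The type of $P$ is the supremum of the orders of vanishing of $r_h$, over holomorphic $h$ with $h(0)=0$. A change of coordinates $w\mapsto w-h(z)$ with $h=O(z^2)$ preserves $P_\dd$, $\tau$, $\nu$ and $\kappa(P)$, and afterwards $r$ can again be taken in the form (\ref{r}). Such a change gives the normal form $r(z,0)=p(z)+O(|z|^{m+1})$. If $\Lambda\ne\emptyset$, a further change $w\mapsto w-\la z^m$ makes $p\le0$, and we shall always assume that it has been made.

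\section{Estimation of the Sibony metric on a cone}

In the next two propositions $\W$ is as in Theorem \ref{cone}.

\begin{prop}\label{coneup}
We have $F_K^\W(P_\dd,\xi)\lesssim\sum|\xi_j|\dd^{-a_j/d}$. If {\rm(i)} fails, there is $\xi\ne0$, with nonzero components all of one weight $a$, such that $F_S^\W(P_\dd,\xi)\lesssim\dd^{-a/(d+1)}$.
\end{prop}

\begin{proof}
For small $c>0$, the polydisc with centre $P_\dd$ and radii $c\,\dd^{a_j/d}$ lies in $\W$. This gives the first estimate.

Suppose that $\C\cdot x\subset\{r_0\le0\}$. At $P_\dd+\la\cdot x$ the defining function is at most $-\dd+C(|\la|+\dd^{1/d})^{d+1}$, which is negative for $|\la|<c\,\dd^{1/(d+1)}$. Let $a$ be the least weight of a nonzero component of $x$, and let $\xi$ be the part of $x$ of weight $a$. Now apply Lemma \ref{schwarz}.
\end{proof}

\begin{prop}\label{conelow}
If {\rm(i)} holds, then $F_S^\W(q,\xi)\gtrsim\sum|\xi_j|\,\|q\|^{-a_j}$ for all $q\in\W$ near $0$.
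\end{prop}

\begin{proof}
The function $\Phi=\log\|x\|$ is strictly plurisubharmonic across the orbits. We shall add to it a function of the angle which is strictly subharmonic along them. Angular corrections of this kind are used in the pseudoconvex case in \cite{FS}.

Let $E=\sum a_jx_j\,\p/\p x_j$. Since $\Phi(\la\cdot x)=\Phi(x)+\log|\la|$, we have $\p\Phi(E)=\frac12$, so $E$ lies in the kernel of $\Lev\Phi$. Also $\Phi$ is a defining function of the unit ball. Hence, on the unit sphere, $\Lev\Phi\ge0$ and its kernel is exactly $\C E$.

By (i) and compactness there is a smooth $\beta\ge0$ on $\C^n\setminus\{0\}$, invariant under positive dilations and supported in $\{r_0>0\}$, which is positive somewhere on each circle $\{e^{i\theta}\cdot x\}$. Put
$$
\chi(x)=\int_{\R}e^{-|\theta|}\,\beta(e^{i\theta}\cdot x)\,d\theta>0 .
$$
Along these circles $\p_\theta^2\chi=\chi-2\beta$, so $\Lev\chi(E)=\chi/4>0$ where $\beta=0$. For large $T$, therefore, $\chi+T\Phi$ is strictly plurisubharmonic at the points of the compact set $\{\|x\|=1,\ \beta=0\}$. As in \cite{DF}, so is
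$$
\Psi=-\exp\big(-\e(\chi+T\Phi)\big)
$$
for small $\e>0$. If $U$ is a small neighbourhood of $0$, then $\W\cap U$ misses the support of $\beta$. By homogeneity, $\Psi$ is plurisubharmonic on $\W\cap U$, and $-\Psi\approx\|x\|^{-\gamma}$ with $\gamma=\e T$.

Let $t=\|q\|$ and $f_0=\log\sum|x_j-q_j|^2t^{-2a_j}$. There are $M>2$ and $c,C_1>0$, independent of $q$, such that
$$
t^\gamma\Psi<-2c\ \text{ on }\{\|x\|=2t\},\qquad t^\gamma\Psi>-c\ \text{ on }\{\|x\|=Mt\},
$$
and $|f_0|\le C_1$ on both sets. Apply Lemma \ref{patch} with $f=f_0-3C_1$, $v=(2C_1/c)\,t^\gamma\Psi$, $V_1=\{\|x\|<2t\}$ and $V_2=\{\|x\|<Mt\}$. Then use Lemma \ref{loc}.
\end{proof}

Theorem \ref{cone} follows from the two propositions, since $\|P_\dd\|=\dd^{1/d}$.

\begin{proof}[Proof of Corollary \ref{normal}]
Use the weights $(1,m)$. The orbits are $\{z=0\}$ and the curves $w=\la z^m$, so (i) says that $\Lambda=\emptyset$. If $m$ is odd, then $p+\re(\la z^m)$ is odd and not identically zero, so $\Lambda=\emptyset$.

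Now let $\Lambda\ne\emptyset$, so that $p\le0$. Let $v=\log u$ for a candidate $u$ at $P_\dd$, and put $L=\log\frac1\dd$. The bidisc $|z|<R=c\,\dd^{1/(m+1)}$, $|w+\dd|<\dd/2$ lies in $\W$. On it, the maximum principle along lines through $P_\dd$ gives
$$
v\le2\log\max\big(|z|/R,\ 2|w+\dd|/\dd\big).
$$
Fix $\frac1{m+1}<b<\frac1m$ and let $\rho=\dd^b$. Let $z$ lie on the circle $|z|=\rho$, in a fixed closed sector on which $p<0$ off the origin. Then $v(z,\cdot)$ is defined and nonpositive for $|w+\dd|<c\rho^m$, and it is at most $2\log(\rho/R)$ for $|w+\dd|\le\dd\rho/2R$. The three circles theorem gives $v(z,w)\le-\e_1L$ for $|w+\dd|<\dd/2$, with $\e_1>0$ independent of $\dd$. Averaging over $|z|=\rho$ gives $v(0,w)\le-\e_2L$ for these $w$. One more use of the maximum principle yields $\Lev u(P_\dd;\nu)\le4\dd^{\e_2-2}$.
\end{proof}

\begin{remark}
Holomorphic functions extend across points of odd type \cite{BT}. So at these points $F_C$ stays bounded, while $F_S$ and $F_K$ grow exactly as at a pseudoconvex point of finite type.
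\end{remark}

\section{Estimation of the Sibony metric at a point of finite type}

Throughout this section $\W\subset\C^2$, the point $P=0$ has finite type $m$, and $\rho=|z|$. We first show that either there are close pairs of curves, or all curves are blocked by finitely many arcs.

\begin{lemma}\label{alt}
One of the following holds.
\begin{enumerate}
\item[(A)] There are $N\ge1$ and $c\ge m$, with $2c\in\Z$, such that for every small $\eta>0$ there are polynomials $h_\pm=h_0\pm\mu z^c$ in $z^{1/2}$, $\mu\ne0$, with
$$
|h_\pm|\le\rho^{3/2},\qquad r_{h_\pm}\le\eta\,|\mu|\rho^c\qquad\text{for }\rho\le\eta^N .
$$
\item[(B)] There are a polynomial $h=O(z^m)$ and a real $k\ge m$ with the following property. For each $c\in[m,k]$ there are $a,\eta>0$, finitely many continuous arcs $\gamma_j(\rho)=\rho e^{i\theta_j(\rho)}$ with $\theta_j(\rho)\to\theta_j\in\R$ as $\rho\to0$, and real numbers $b_j$, all zero if $c<k$, such that
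\begin{gather}
r_h(\gamma_j(\rho))=b_j\rho^c+O(\rho^{c+a}),\label{arc}\\
\max_j\big(\re(\la e^{ic\theta_j})+b_j\big)\ge2\eta\langle\la\rangle\quad\text{for all }\la\in\C.\label{block}
\end{gather}
Here $\langle\la\rangle=|\la|$ if $c<k$, and $\langle\la\rangle=(1+|\la|^2)^{1/2}$ if $c=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda=\emptyset$, take $h=0$ and $k=m$, and use rays, with $b_j=p(e^{i\theta_j})$. Finitely many rays give (\ref{block}), by compactness of $\C$ with a circle added at infinity.

So let $p\le0$, and let $\omega_j=e^{i\vartheta_j}$ be the finitely many zeros of $p$ on the unit circle. Each has order at most $2m$. Consider the horns
$$
H_j=\{z:\ |z/\rho-\omega_j|\le\rho^{1/(5m)}\}.
$$
Below, $h$ is a polynomial with $h=O(z^{m+1})$, $\rho$ is small, and $a>0$ may decrease from line to line. Since $r_h=p+O(\rho^{m+1})$,
\begin{equation}\label{out}
-r_h\gtrsim\rho^{m+2/5}\quad\text{outside the horns.}
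\end{equation}

By Dirichlet's approximation theorem there is an integer $J>m$ with $\re\omega_j^J>0$ for all $j$. Suppose that $r_h\le C\rho^J$ for some $h$. By (\ref{affine}) and (\ref{out}), for large $t$ the graphs of $h-tz^J$ and $h-2tz^J$ lie in $\overline\W$ near $0$, and (A) holds. From now on we assume that there is no such $h$.

\smallskip
\emph{Choice of $h$.} Replace $r_h$ by its Taylor polynomial of degree $J$, and maximize over $H_j\cap\{|z|=\rho\}$. The maximum is a semialgebraic function of $\rho$. It therefore has a Puiseux expansion and is attained along a continuous arc $\gamma_j$; see \cite{BCR}. It is $O(\rho^{m+1})$, because $p\le0$ and $p(\omega_j)=0$. So the maximum of $r_h$ over this set, and the value $r_h(\gamma_j(\rho))$, are of one of two forms. Either both are $O(\rho^J)$, and we put $k_j=J$, $B_j=0$. Or both are
$$
B_j\rho^{k_j}+O(\rho^{k_j+a}),\qquad B_j\ne0,\quad k_j\in\mathbb Q,\quad m+1\le k_j<J .
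$$
By our assumption some $B_j$ is positive. Let $k=k(h)=\min\{k_j:B_j>0\}$.

Put $I(c)=\{j:k_j>c\}$ for $m\le c<k$, and $I(k)=\{j:k_j\ge k\}$. These sets are not empty. For $j\in I(c)$, (\ref{arc}) holds with $b_j=B_j$ if $c=k=k_j$, and with $b_j=0$ otherwise. For $j\notin I(c)$ we have $-r_h\gtrsim\rho^{k_j}$ on $H_j$.

Suppose that $k$ is an integer and that some $\la$ satisfies $\re(\la\omega_j^k)+b_j\le0$ for all $j\in I(k)$. Then (\ref{affine}) and (\ref{out}) give $r_{h+\la z^k}\le C\rho^{k+a}$, so $k(h+\la z^k)>k$. Since $k<J$, this can be repeated only finitely often. We fix an $h$ for which it is impossible. Then
\begin{equation}\label{wall}
\sup_{j\in I(k),\ l\in\Z}\big(\re(\la e^{ik(\vartheta_j+2\pi l)})+b_j\big)>0\quad\text{for all }\la\in\C .
\end{equation}
Indeed, if $k$ is not an integer, take $j$ with $b_j>0$ and note that the numbers $e^{2\pi ikl}$ sum to zero over a period.

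\smallskip
\emph{The alternative.} Suppose that
\begin{equation}\label{phase}
\sup_{j\in I(c),\ l\in\Z}\re(\la e^{ic(\vartheta_j+2\pi l)})>0\quad\text{for all }c\in[m,k],\ |\la|=1 .
\end{equation}
Then (\ref{wall}), (\ref{phase}) and compactness give (B). Each arc is listed finitely many times, with different branches of its argument.

Suppose instead that (\ref{phase}) fails for some $c$ and $\la$. The numbers $e^{2\pi icl}$ then lie in a closed half plane whose boundary contains $0$, so $2c\in\Z$. Moreover $\re(\la z^c)\le C\rho^{c+a}$ on $H_j$ for $j\in I(c)$. We show that the pairs $h$, $h+t\la z^c$ give (A), using (\ref{affine}) and (\ref{out}) in each case.

If $m<c<k$, fix a small $t>0$. Both $r_h$ and $r_{h+t\la z^c}$ are negative outside the horns, as $c\ge m+\frac12$. They are negative on $H_j$ for $j\notin I(c)$, as $t$ is small. They are at most $C\rho^{c+a}$ on the other horns.

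If $c=m$, let $t\to0$. Here $I(m)$ contains every $j$. On the unit circle, $p+t\re(\la z^m)$ is at most $Ct^{1+1/(5m)}$ within distance $t^{1/(5m)}$ of the $\omega_j$, and it is negative elsewhere. So both functions are at most $Ct^{1/(5m)}\cdot t\rho^m$ for $\rho\le t^2$.

If $c=k$, let $t\to\infty$. We have $k\ge m+1$, and $k_j<k$ for $j\notin I(k)$. So there is a fixed $N'$ such that, for $\rho\le t^{-N'}$, both functions are negative outside the horns $H_j$ with $j\in I(k)$. On these horns they are at most $C\rho^k=Ct^{-1}\cdot t\rho^k$.

In each case the bound $|h_\pm|\le\rho^{3/2}$ holds once $N$ is large.
\end{proof}

Next we prove the upper bound. The curves between $h_-$ and $h_+$ leave $\W$ only in thin sectors. We push them back into $\W$, in opposite directions in neighbouring sectors, so that the pieces do not join up to form discs. Averaging over the whole segment of curves makes the mismatch harmless.

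\begin{prop}\label{up}
Let $c\ge2$ with $2c\in\Z$. There is $c_0>0$, depending only on $r$ and $c$, with the following property. Let $0<a\le1$ and $0<R\le\sigma\le c_0a^3$. Let $h_\pm=h_0\pm Z$ be polynomials in $z^{1/2}$, where $Z=\mu z^c$ and $\mu\ne0$. Suppose that
$$
|h_\pm|\le\rho^{3/2},\qquad r_{h_\pm}\le\frac\dd2+\sigma\Big(\frac\rho R\Big)^a|Z|\qquad\text{for }\rho\le R .
$$
Then $F_S^\W(P_\dd,\tau)\le e^2/R$.
\end{prop}

\begin{proof}
Write $z=Re^{s+i\theta}$ with $s<0$ and $\theta\in\R/4\pi\Z$. Put $\Gamma(z,\la)=(z,h_0+\la Z-\dd)$. Apply (\ref{affine}) starting from whichever of $h_\pm$ is more favourable. Since $\rho\le\sigma e^{as}$, we get, for $|\re\la|\le\frac12$ and $|\la|\le1$,
\begin{equation}\label{gam}
r(\Gamma(z,\la))<-\tfrac12|\re Z|-\im\la\,\im Z+C_1\sigma e^{as}|Z| .
\end{equation}
If $c_0$ is small, it follows that
\begin{equation}\label{fat}
\Gamma(z,\mathcal R)\subset\W\quad\text{whenever }|\re Z|\ge\tfrac12|Z| .
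\end{equation}

Cover $\R/4\pi\Z$ by the components $A_j$ of the two sets $\{\pm\im Z>-\frac12|Z|\}$. Let $e_j=\pm1$ be the corresponding sign, and $t_j$ the midpoint of $A_j$. Each $A_j$ has length at most $2\pi/3$. No point lies in three of them, and (\ref{fat}) applies on their overlaps. On $(-\infty,0)\times A_j$ define the holomorphic function
$$
y_j=4C_1\sigma e_j\exp\big(a(s+i(\theta-t_j))\big).
$$
Then $|y_j|\le\frac1{32}$ and $e_j\re y_j\ge2C_1\sigma e^{as}$. We claim that $\Gamma(z,x+iy_j)\in\W$ for real $x$ with $|x|\le\frac14$. Where $|\re Z|\ge\frac12|Z|$, this is (\ref{fat}). Elsewhere on $A_j$ we have $e_j\im Z>\frac{\sqrt3}2|Z|$, and the claim follows from (\ref{gam}).

Let $u$ be a candidate at $P_\dd$ with $H=\Lev u(P_\dd;\tau)>0$. Put $A=\log(R^2H)$ and
$$
U_j(s,\theta)=\int\log u\big(\Gamma(z,x+iy_j)\big)\,\beta_0(x)\,dx .
$$
Each $U_j$ is nonpositive and subharmonic. By Lemma \ref{schwarz}, $U_j=2s+A+o(1)$ as $s\to-\infty$, uniformly in $\theta$.

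Let $\chi_j(\theta)$ be a partition of unity subordinate to the $A_j$, and put $V=\sum\chi_jU_j$. By (\ref{fat}) and Lemma \ref{lip}, almost everywhere on the overlaps we have
$$
|U_j-V|\le C\sigma e^{as}|V| .
$$
For a test function $g(s)\ge0$, subharmonicity and the identity $\sum\chi_j''=0$ give
$$
0\le\sum_j\iint U_j\,\Delta(\chi_jg)=\iint Vg''+\sum_j\iint(U_j-V)\chi_j''\,g .
$$
Let $M(s)\ge0$ be the mean of $-V$ in $\theta$. As $\chi_j''$ vanishes off the overlaps, we have shown that $M''\le WM$ in the sense of distributions, where $W=C_2\sigma e^{as}$.

Thus $M(s)-\int_{-\infty}^s(s-t)W(t)M(t)\,dt$ is concave, after a change on a null set. It is asymptotic to the line $-2s-A$ at $-\infty$, so it lies below that line. Let $N=\sup_{s\le-1}M(s)/|s|$, which is finite. If $c_0$ is small, then $\int_{-\infty}^0t^2W\,dt=2C_2\sigma/a^3\le\frac12$. Hence
$$
0\le M(s)\le2|s|-A+N/2\qquad(s\le-1).
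$$
If $A\ge0$, this gives $N\le4$, and then $A\le4$ on taking $s=-1$. So $H\le e^4/R^2$.
\end{proof}

\begin{remark}\label{bounded}
Suppose that one fixed pair $h_\pm=h_0\pm\mu z^c=O(z^2)$ satisfies $r_{h_\pm}\le C\rho^{c+a}$ for some $0<a\le1$. Then Proposition \ref{up} applies with a small $R$ independent of $\dd$, and $F_S^\W(P_\dd,\tau)\approx1$.
\end{remark}

For the lower bound we construct a plurisubharmonic function which tends to $-\infty$ at $P$ faster than a logarithm.

\begin{prop}\label{low}
Suppose that {\rm(B)} holds. Then there are $\alpha>1$, a neighbourhood $U$ of $0$, and a plurisubharmonic $\psi\in C^2(\W\cap U)$ with $-\psi(x)\approx(\log\frac1{|x|})^\alpha$.
\end{prop}

\begin{proof}
Take $w-h(z)$ as the new coordinate $w$. By (\ref{affine}),
\begin{equation}\label{new}
r=\re w+r_h(z)+o(|w|),\qquad r_h=O(\rho^m).
\end{equation}
We shrink $U$ as needed. Put
$$
A=-\tfrac12\log(|z|^2+|w|^2),\qquad B=-\tfrac12\log(|z|^{2k}+|w|^2),\qquad t=B/A .
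$$
Then $-A$ and $-B$ are plurisubharmonic and $C^2$ off the origin, and $1\le t\le k+o(1)$. Define the nonnegative Hermitian forms
$$
Q=|\p B-t\,\p A|^2-\Lev A-\Lev B,\qquad g=Q+|\p A|^2 .
$$
With $s=|w|^2/(|z|^{2k}+|w|^2)$ we have
$$
-2\p B=(1-s)k\frac{dz}z+s\frac{dw}w,\qquad-2\Lev B=s(1-s)\Big|\frac{dw}w-k\frac{dz}z\Big|^2 .
$$
The same formulas hold for $A$, with $k$ replaced by $1$. They give
\begin{align}
|2\p A+dz/z|^2&\lesssim Q&&\text{if }|w|\le\rho,\label{f1}\\
|2\p B+dw/w|^2&\lesssim Q&&\text{if }|w|\ge\rho^k,\label{f2}\\
|d(wz^{-k})|^2&\lesssim Q&&\text{if }|w|\le\rho^k.\label{f3}
\end{align}
The function $-\sqrt{AB}$ will supply the positivity $Q/A$. The missing term $|\p A|^2/A$ has to come from the arcs.

\smallskip
\emph{Step 1.} We claim that for each $c\in[1,k]$ there are $\e>0$ and a bounded smooth function $\chi$ on $\W\cap U\cap\{|t-c|<\e\}$ with
\begin{equation}\label{corr}
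|\p\chi|^2+|\Lev\chi|\lesssim g,\qquad\Lev\chi\ge|\p A|^2-CQ .
\end{equation}

Let $c<m$, and take $\e<m-c$. In this region $\rho^m=o(|w|)$, so $w\neq0$ and $\re w<|w|/2$, by (\ref{new}). The function $(\arg(-w))^2$ is then well defined, and its Levi form is $\frac12|dw/w|^2$. By (\ref{f2}), a large multiple of it satisfies (\ref{corr}).

Now let $m\le c\le k$, and take the data of (B) for this $c$. For small $\e$ we have $z\ne0$ and $|w|\le\rho$ in the region. If $c<k$, we also have $|w|\ge\rho^k$ and $\rho^{c+a}=o(|w|)$. Pass to the covering $z=\rho e^{i\theta}$, $\theta\in\R$, and put $\la=wz^{-c}$. Let $\beta\ge0$ be smooth, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Define
$$
\chi_j=e^{\mp(\theta-\theta_j)}\,\beta\Big(\frac{\re(\la e^{ic\theta_j})+b_j}{\langle\la\rangle}\Big),
$$
with the upper sign where $\theta>\theta_j(\rho)$ and the lower sign elsewhere. On the set $\theta=\theta_j(\rho)$, formulas (\ref{arc}) and (\ref{new}) give
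$$
r=\rho^c\big(\re(\la e^{ic\theta_j})+b_j+o(\langle\la\rangle)\big).
$$
So at the points of this set which lie over $\W$, the argument of $\beta$ is less than $\eta/2$. Hence $\chi_j$ is smooth over $\W$.

Let $\chi$ be the sum of the $\chi_j$ and of all their translates under the deck transformations. These transformations shift $\theta$ and rotate $\la$. The sum converges geometrically, and $\chi$ is single valued and bounded. By (\ref{block}), applied on the sheet $0\le\theta<2\pi$, we have $\chi\ge c_1>0$. Locally $\chi$ is a function of $(\theta,\la)$ with $\p_\theta^2\chi=\chi$. Its derivatives of order at most two, $l$ of them taken in $\la$ or $\bar\la$, are $O(\langle\la\rangle^{-l})$. The constants here do not depend on $\e$. Put $\mu=d\la/\langle\la\rangle$. As $(\log z,\la)$ are holomorphic coordinates,
$$
\Lev\chi=\frac\chi4\Big|\frac{dz}z\Big|^2+O\Big(\Big|\frac{dz}z\Big||\mu|+|\mu|^2\Big).
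$$

We also have $|\mu|^2\lesssim Q+\e^2|dz/z|^2$. If $|w|\ge\rho^k$, this follows from $d\la/\la=dw/w-c\,dz/z$ and from $|dw/w-t\,dz/z|^2\lesssim Q$, a consequence of (\ref{f1}) and (\ref{f2}). If $|w|<\rho^k$, then $c=k$, and it follows from (\ref{f3}). So for small $\e$
$$
\Lev\chi\ge\frac{c_1}{16}\Big|\frac{dz}z\Big|^2-CQ .
$$
By (\ref{f1}), a large multiple of $\chi$ satisfies (\ref{corr}).

\smallskip
\emph{Step 2.} Cover $[1,k]$ by finitely many of the intervals of Step 1, and glue the functions by a partition of unity in $t$. We have $|\p t|^2\lesssim g/A^2$ and $|\Lev t|\lesssim g/A$. So we obtain a bounded $\chi\in C^2(\W\cap U)$ with
$$
|\p\chi|^2\lesssim g,\qquad\Lev\chi\ge|\p A|^2-CQ-Cg/A .
$$

Let $G=\sqrt{AB}$. Then $G\approx A$, $|\p G|^2+|\Lev G|\lesssim g$, and
$$
-\Lev G=\frac G{4B^2}|\p B-t\,\p A|^2-\frac G{2A}\Lev A-\frac G{2B}\Lev B\ge c_2\frac QA .
$$
Put $\Theta=G-\sigma\chi/G$, with $0<\sigma<1$. Then
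$$
-\Lev\Theta\ge c_2\frac QA+\frac\sigma G\big(|\p A|^2-CQ\big)-C\frac g{A^2}.
$$
Fix $\sigma$ small, and then shrink $U$. We get $-\Lev\Theta\gtrsim g/A$, $|\p\Theta|^2\lesssim g$ and $\Theta\approx A$. Therefore
$$
\Lev(-\Theta^\alpha)=\alpha\Theta^{\alpha-1}\Big(-\Lev\Theta-(\alpha-1)\frac{|\p\Theta|^2}\Theta\Big)\ge0
$$
if $\alpha>1$ is close to $1$. Take $\psi=-\Theta^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ have finite type. By Lemma \ref{alt} it suffices to prove two statements: (A) implies $\kappa(P)=0$ and the estimate in (b), while (B) implies $\kappa(P)>0$ and the estimate in (a).

Assume (A). Clearly $\kappa(P)=0$. Put
$$
a=\Big(\log\frac1\dd\Big)^{-1},\qquad\sigma=c_0a^3,\qquad\eta=\sigma/e,\qquad R=\eta^N,
$$
and take the pair $h_\pm$ belonging to $\eta$, with $Z=\mu z^c$. For $\dd\le\rho\le R$ we have $\sigma(\rho/R)^a\ge\eta$. For $\rho\le\dd$ we have $\eta|Z|\le\dd/2$. So Proposition \ref{up} applies, and $F_S^\W(P_\dd,\tau)\le e^2/R\approx(\log\frac1\dd)^{3N}$.

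Assume (B). Let $h+g_1$ and $h+g_2$ be distinct holomorphic germs in $z^{1/2}$ which vanish at $0$. Number them so that $g_1\not\equiv0$ and $\limsup|g_1-g_2|/|g_1|\le2$ as $z\to0$. Let $\la z^c$ be the leading term of $g_1$. By (\ref{affine}), the quantity
$$
\limsup_{z\to0}\ r_{h+g_1}/|g_1|
$$
equals $1$ if $c<m$. If $m\le c\le k$, it is at least $2\eta$, by (\ref{arc}) and (\ref{block}); only finitely many such $c$ occur. If $c>k$, it is infinite, by (\ref{arc}) and (\ref{block}) for the exponent $k$ with $\la=0$. Hence $\kappa(P)>0$.

Let $\psi$ be as in Proposition \ref{low}, with $c_3A^\alpha\le-\psi\le C_3A^\alpha$, where $A=\log\frac1{|x|}$. Fix $M>1$ with $c_3M^{\alpha-1}\ge2C_3$. For $q\in\W$ near $0$, define $\ell$ by $A(q)=2M\ell$, and put
$$
f=2\log|x-q|+\frac\ell2,\qquad v=\frac\psi{C_3\ell^{\alpha-1}} .
$$
On $\{A=\ell\}$ we have $f=-\frac32\ell+o(1)<-\ell\le v$. On $\{A=M\ell\}$ we have $f>-2M\ell\ge v$. Apply Lemma \ref{patch} with $V_1=\{A>M\ell\}$ and $V_2=\{A>\ell\}$, and then Lemma \ref{loc}. This gives
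$$
F_S^\W(q,\xi)\gtrsim e^{\ell/4}|\xi|=|q|^{-1/(8M)}|\xi| .
$$

Finally, let $P$ have infinite type. For every $N\ge2$ there is $h=O(z^2)$ with $r_h=O(\rho^N)$. The disc $(z,h(z)-\dd)$, $|z|<c\,\dd^{1/N}$, lies in $\W$, and this proves (c).
\end{proof}

\section{Comparison of the metrics on an algebraic domain}

\begin{proof}[Proof of Theorem \ref{ex}]
The domain is $\{|w+\frac12|^2<\frac14+Y^2-|z|^8\}$. On each ray in the $z$-plane, the right hand side has exactly one positive zero, and that zero is simple. So $\W$ is bounded and connected, with smooth boundary.

The cubic $Y$ vanishes on the three lines through $0$ at the angles $0$ and $\pm\pi/7$. So does $\im z^7$, and hence $\im z^7=YY_1$ with $Y_1$ homogeneous of degree $4$. On the curves $w=\pm iz^7$ the defining function equals
$$
\mp YY_1-Y^2+|z|^8+|z|^{14}\le\tfrac14Y_1^2+|z|^8+|z|^{14}\le C|z|^8 .
$$
Remark \ref{bounded}, with $c=7$ and $a=1$, gives $F_S^\W(P_\dd,\tau)\approx1$.

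For the second estimate it is enough to show that $|\phi'(0)|\lesssim\dd^{1/48}$ for every holomorphic $\phi=(\phi_1,\phi_2):\D\to\W$ with $\phi(0)=P_\dd$. We use Carath\'eodory's inequality: if $h=-\dd+\sum_{j\ge1}\alpha_jz^j$ and $\re h\le C|z|^6$ for $|z|<R$, then
\begin{equation}\label{cara}
|\alpha_j|\rho^j\le2(C\rho^6+\dd)\qquad(\rho\le R).
\end{equation}
By the Schwarz lemma, $\re\phi_2(\zeta)\le C|\phi_1(\zeta)|^6\le C'|\zeta|^6$. So (\ref{cara}) with $\rho=\dd^{1/6}$ gives $|\phi_2'(0)|\lesssim\dd^{5/6}$.

Suppose that $\phi_1'(0)\neq0$. By Landau's theorem for bounded functions, $\phi_1$ has an inverse branch on a disc $|z|<R$, with $R\approx|\phi_1'(0)|^2$. The function $h=\phi_2\circ\phi_1^{-1}$ satisfies $h(0)=-\dd$ and $\re h<Y^2-|z|^8$. We may assume that $R>\dd^{1/6}$. Then (\ref{cara}) gives
$$
|\alpha_2|\lesssim\dd^{2/3},\qquad|\alpha_4|\lesssim\dd^{1/3},\qquad|\alpha_j|\lesssim R^{6-j}\ \text{ uniformly in }j .
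$$

On the three lines, $\re h+|z|^8<0$. Sum this inequality over the points $\pm\rho$, with weight $2\cos\frac\pi7$, and over the four points $\pm\rho e^{\pm i\pi/7}$, with weight $1$. The odd powers of $z$ cancel. So do $z^6$ and $z^8$, since $\cos\frac{6\pi}7=\cos\frac{8\pi}7=-\cos\frac\pi7$. For $\rho\le R/2$ we obtain
$$
\rho^8\lesssim\dd+\dd^{2/3}\rho^2+\dd^{1/3}\rho^4+\rho^{10}R^{-4}.
$$
Take $\rho=cR^2$ with $c$ small. The last term is absorbed, and so $\rho\lesssim\dd^{1/12}$. Hence $R\lesssim\dd^{1/24}$ and $|\phi_1'(0)|\lesssim\dd^{1/48}$.
\end{proof}

\end{document}
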